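\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Gamma factors of pairs and a local existence theorem in families}
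\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the twisted Rankin--Selberg gamma factors of a representation of $GL_n(F)$, for every $n\geq 2$ and every nonarchimedean local field $F$. The criterion is a single homogeneity condition, and it implies rationality and stability. It holds in families, so it gives defining equations for the Bernstein variety with gamma factors as coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field, let $\psi$ be a nontrivial additive character of $F$, and put $G_m=GL_m(F)$. The converse theorems of Hecke and Weil are existence theorems: they start from Dirichlet series and produce a modular form. The local converse theorem, by contrast, is a uniqueness theorem. It says that the map
$$\pi\longmapsto\big(\gamma(s,\pi\times\tau,\psi)\big)_{\tau}$$
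is injective on irreducible generic representations of $G_n$, and it says nothing about the image. In this paper we describe the image, both for single representations and in families. We first set up the objects to be characterized.

Fix $n\geq 2$. Let $v$ be the valuation of $F$, let $q$ be the order of its residue field, and let $A$ be a nonzero commutative $\CC$-algebra. A representation of $G_m$ is said to have rank $m$.

\begin{definition}
A gamma system over $A$ assigns to each irreducible supercuspidal representation $\rho$ of rank at most $n$ a unit $\Gamma(\rho,X)$ of $A((X))$, in such a way that $\Gamma(\rho\otimes a^{v\circ\det},X)=\Gamma(\rho,aX)$ for $a\in\CC^\times$. For any irreducible $\tau$ of rank at most $n$, with supercuspidal support $\rho_1,\dots,\rho_r$, we put $\Gamma(\tau,X)=\prod_i\Gamma(\rho_i,X)$.
\end{definition}

An irreducible generic representation $\pi$ of $G_n$ gives a gamma system over $\CC$:
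\begin{equation}\label{Gammapi}
\Gamma_\pi(\tau,q^{-s})=\omega_\tau(-1)^{n-1}\,\gamma(s+\tfrac12,\pi\times\tau,\psi)^{-1},
\end{equation}
where $\omega_\tau$ is the central character. A general gamma system is chosen independently on each inertial class of supercuspidals.

By the theory of the Bernstein center, there is an invariant distribution $\Theta_\Gamma$ on $G_n$ which acts on $\tau\otimes X^{v\circ\det}$ by $\Gamma(\tau,X)$. Let $N$ be the upper triangular unipotent subgroup. We define the \emph{kernel} of $\Gamma$ to be the generalized function
$$K_\Gamma(g)=\int_N\psi(u)\,\Theta_\Gamma(u^{-1}g)\,du .$$
On $G_1$, the system attached to a character $\chi$ has kernel $\psi(-x)\chi(x)|x|^{1/2}$, the integrand of a Gauss sum. Our condition asks for the same shape on $G_n$, with $x$ replaced by the lower left entry $g_{n,1}$:
\begin{equation}\tag{H}
\psi(g_{n,1})K_\Gamma(g)\ \text{ transforms under the center of $G_n$ by a smooth character.}
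\end{equation}

\begin{theorem}\label{intromain}
A gamma system $\Gamma$ over $\CC$ satisfies \textup{(H)} if and only if there are an irreducible generic representation $\pi$ of $G_n$ and a constant $c\in\CC^\times$ such that
$$\Gamma(\tau,X)=c^m\,\Gamma_\pi(\tau,X)\qquad\text{for all irreducible $\tau$ of rank $m\leq n$.}$$
The pair $(\pi,c)$ is unique, and the Bessel distribution of $\pi$ is
$$B_\pi(g)=c^{-n}\,\psi(g_{n,1})\,|\det g|^{-1/2}K_\Gamma(g).$$
\end{theorem}

The constant $c$ is unavoidable, since (H) is insensitive to it. We do not assume that $\Gamma$ is rational in $X$, that it is stable under highly ramified twists, or that it satisfies any uniform bound on conductors. All of these follow from (H).

We prove the theorem over an arbitrary $\CC$-algebra $A$, which need not be reduced or Noetherian (Theorem \ref{existence}). The role of $\pi$ is then played by an $A$-valued point of the Bernstein variety. Tested against a compactly supported function, (H) is a finite linear relation among the products $\Gamma_{d_1}(\rho_1)\cdots\Gamma_{d_r}(\rho_r)$ of total rank $n$, where $\Gamma_d$ is the coefficient of $X^d$. Thus, apart from the scaling by $c$, these relations define the Bernstein variety as a scheme.

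The local Langlands correspondence \cite{lrs,ht,hen00} lets us view a gamma system as a function on irreducible representations of the Weil group $W_F$. Theorem \ref{intromain} then characterizes the Langlands--Deligne factors of tensor products:

\begin{corollary}
A gamma system over $\CC$ satisfies \textup{(H)} if and only if there are a semisimple $n$-dimensional representation $\phi$ of $W_F$ and $c\in\CC^\times$ with
$$\Gamma(\sigma,q^{-s})=c^{\dim\sigma}\,(\det\sigma)(-1)^{n-1}\,\gamma(s+\tfrac12,\phi\otimes\sigma,\psi)^{-1}$$
for all irreducible $\sigma$ of dimension at most $n$.
\end{corollary}

In Corollary \ref{integral} we construct co-Whittaker families with prescribed gamma factors over $\ell$-torsion free rings. This is the existence counterpart of Moss's converse theorem in families \cite{moss}.

The necessity of (H) is a reformulation of the $GL(n)\times GL(n)$ functional equation, given in \S\ref{fesection}. Over finite fields the corresponding formula appears in \cite{ye,sz}. Sufficiency is proved in \S\ref{mainsection} and rests on two vanishing theorems.

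The distribution $B=\psi(g_{n,1})|\det g|^{-1/2}K_\Gamma$ might a priori involve infinitely many Bernstein blocks. Multiplicativity of $\Gamma$ shows that, on the open set $g_{n,1}\neq0$, it is an eigendistribution for the $GL(n)\times GL(1)$ gamma factors. These act by nonarchimedean analogues of the Baxter operators of \cite{glo}. The first vanishing theorem (Theorem \ref{vanishing1}) uses the commutativity of these operators to extend the eigenvalue equation across the boundary. It follows that $B$ involves finitely many blocks, and so defines a linear functional on the Bernstein center.

We then show that this functional is a ring homomorphism, by an induction in the spirit of Dedekind's lemma on characters. Each step uses the second vanishing theorem (Theorem \ref{vanishing2}). Its proof adapts the double coset induction of Chen \cite{chen} and the Fourier inversion argument of Jacquet and Liu \cite{jliu} to linear functionals on the center.

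The uniqueness problem has a long history. Twists of rank $n-1$ were shown to suffice in \cite{hen93}, and twists of rank at most $n/2$ in \cite{chai,jliu}. Versions in families appear in \cite{moss,lm}. Helm and Moss \cite{hm} used gamma factors to generate the integral Bernstein center and to prove the local Langlands correspondence in families. On the existence side, the case $n=2$ is classical. Jacquet and Langlands \cite[\S2]{jl} found the relations imposed by the Kirillov model, and G\'erardin and Li \cite{gl} characterized the gamma factors of $G_2$ by a single functional equation. We know of no earlier criterion for general $n$.

We do not treat coefficient rings with $\ell$-torsion. The proof of Lemma \ref{denominators} recovers $L$-factors from gamma factors by dividing by the integers $k(q^k-1)$, and a new argument would be needed at that point.

\section{Notation and Definitions}\label{notation}

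We write $G=G_n$ and $Z$ for its center. The character $\psi$ extends to the upper triangular unipotent subgroup $N_m$ of $G_m$ by $u\mapsto\psi(\sum u_{i,i+1})$. Let $e_1,\dots,e_n$ be the standard column vectors, and let $Q$ be the stabilizer of $e_1$ in $G$. Put $\alpha_m=\sm{0&I_m\\ I_{n-m}&0}$, so that $\alpha_m^{-1}=\alpha_{n-m}$ and $\alpha_me_1=e_{m+1}$ for $m<n$. Then
\begin{equation}\label{cosets}
G=\bigsqcup_{m=0}^{n-1}NZ\alpha_mQ .
\end{equation}
The $m$th piece consists of the matrices whose first column has its last nonzero entry in row $m+1$. Measures on $F^r$ are self-dual, and $d^\times t=dt/|t|$. Groups act on functions by right translation.

Let $\cZ=\prod_ee\cZ$ be the Bernstein center of $G$ over $\CC$ \cite{bd}. For a primitive idempotent $e$, the ring $e\cZ$ consists of the regular functions on the variety of supercuspidal supports in one inertial class. Each support belongs to exactly one irreducible generic representation \cite{zel}, so we regard elements of $\cZ$ as functions of such a representation. An idempotent is \emph{finite} if it is a finite sum of primitive ones. A homomorphism $\cZ\to A$ is \emph{continuous} if it factors through $e\cZ$ with $e$ finite.

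Let $\fW=\cInd_N^G\psi$. A \emph{slice} of $G_m$ is a fiber of $v\circ\det$. Suppose $f\in\Ind_{N_m}^{G_m}\psi$ has compact support modulo $N_m$ on each slice, and $W'$ lies in the Whittaker model $\cW(\tau,\psi^{-1})$ of an irreducible generic $\tau$. We then have the formal series
$$\langle f,W'\rangle=\int_{N_m\backslash G_m}f(h)W'(h)X^{v(\det h)}\,dh .$$

\begin{lemma}[{\cite[Lemme 3.5]{jpss81}, \cite{bh}}]\label{complete}
If $\langle f,W'\rangle=0$ for all $\tau$ and $W'$, then $f=0$.
\end{lemma}

By choosing a basis, the lemma extends to functions with values in any complex vector space.

For a smooth representation $V$ of $G$ there is a $Q$-embedding
$$(\cInd_N^Q\psi)\otimes V_{N,\psi}\hookrightarrow V,$$
functorial in $V$. For $y\in Q$, the class of $y(\xi\otimes x)$ in $V_{N,\psi}$ is $\xi(y)x$. This is the bottom step of the filtration of \cite[\S3]{bz77}, transported from the mirabolic subgroup to $Q$ by the outer automorphism. We call the elements of its image \emph{Schwartz vectors}.

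A \emph{Whittaker distribution} is an $A$-valued generalized function $D$ on $G$ with $D(ugu')=\psi(uu')D(g)$ for $u,u'\in N$. The formula
$$\ell_D(f)=\int_{N\backslash G}D(y^{-1})f(y)\,dy$$
identifies Whittaker distributions with linear maps $\fW_{N,\psi}\to A$. We let $z\in\cZ$ act by $\ell_{zD}=\ell_D\circ z$.

Let $\Gamma$ be a gamma system. The coefficient $\Gamma_d$, as a function of irreducible representations of $G$, lies in $\prod_e(e\cZ\otimes A)$. It therefore defines an invariant distribution $\Theta_d$. Since $\Gamma_d(\tau\otimes a^{v\circ\det})=a^d\Gamma_d(\tau)$, this distribution is supported on the slice $v\circ\det=d$. We put $\Theta_\Gamma=\sum_d\Theta_d$. For $f\in\fW$, the convolution $\Theta_\Gamma*f$ has compact support modulo $N$ on each slice, and
\begin{equation}\label{kernel}
(\Theta_\Gamma*f)(g)=\ell_{K_\Gamma}(gf),\qquad\langle\Theta_\Gamma*f,W'\rangle=\Gamma(\tau,X)\langle f,W'\rangle .
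\end{equation}
In particular, $K_\Gamma$ is a Whittaker distribution, and it determines $\Gamma(\tau,X)$ for all $\tau$ of rank $n$. The same construction on $G_m$ gives kernels $K_m$ for $m<n$.

We will need the shape of a Whittaker distribution near the boundary of the open set $\Omega=\{g_{n,1}\neq0\}$. For $-1\leq m\leq n-1$, let $Y_m$ be the closed set of matrices whose last row begins with $n-m-1$ zeros. Thus $Y_{-1}=\emptyset$, $Y_{n-2}=G\setminus\Omega$, and $Y_{n-1}=G$. Fix $m\geq0$ and put $r=n-m$. Write $g=\sm{g_1&g_2\\ g_3&g_4}$ with $g_3$ of size $r\times r$, and let $z=g_{n,r}$. With $\delta$ the Dirac distribution on $F$, put
\begin{align*}
\delta_m(g)&=\prod_{i>j}\delta\big((g_3)_{i,j}\big)\prod_{i<r}\delta\big((g_3)_{i,i}-z\big),\\
\Psi_m(g)&=\psi\big((g_1g_3^{-1})_{m,1}\big)\,\psi(z^{-1}g_3)\,\psi\big((g_3^{-1}g_4)_{r,1}\big).
\end{align*}
The outer factors of $\Psi_m$ are omitted when $m=0$.

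\begin{lemma}\label{strata}
A Whittaker distribution supported on $Y_m$ has, on $G\setminus Y_{m-1}$, the form
$$\delta_m(g)\,\Psi_m(g)\,\Delta(g_2-g_1g_3^{-1}g_4,\,z).$$
Here $\Delta$ is a uniquely determined generalized function on $G_m\times F^\times$, which is a Whittaker distribution in the first variable.
\end{lemma}

\begin{proof}
An $(N,N)$-double coset carries an equivariant distribution only if it contains a block antidiagonal matrix with scalar blocks \cite{gk}. In $Y_m\setminus Y_{m-1}$, such a matrix has lower left block $zI_r$. Hence, by \cite[Thm 6.9]{bz76}, the distribution is supported on the set $\{g_3\in F^\times N_r\}$, which is closed in $G\setminus Y_{m-1}$. Each element of that set is uniquely
$$\sm{I_m&*\\ 0&I_r}\sm{0&y\\ zI_r&0}\sm{u&*\\ 0&I_m},\qquad u\in N_r,\quad y=g_2-g_1g_3^{-1}g_4 .$$
Equivariance under the two outer factors gives the formula. Equivariance under the two copies of $N_m$ gives the last assertion.
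\end{proof}

\section{Functional Equations and the Universal Gamma Factor}\label{fesection}

In this section we recall the properties of gamma factors that we use, and we compute the kernel of $\Gamma_\pi$. Let $\pi$ and $\tau$ be irreducible generic of ranks $n$ and $m$. Let $W\in\cW(\pi,\psi)$ and $W'\in\cW(\tau,\psi^{-1})$.

Suppose $m<n$ and $j+j'=n-m-1$. For $h\in G_m$ put
\begin{align*}
W_j(h)&=|\det h|^{\frac{1-n+m}{2}}\int_{M_{j,m}(F)}W\sm{h&&\\ x&I_j&\\ &&I_{j'+1}}dx,\\
W^{j'}(h)&=|\det h|^{\frac{n-m-1}{2}}\int_{M_{m,j'}(F)}W\Big(\sm{I_{n-m}&\\ &h}\sm{I_{j+1}&&\\ &I_{j'}&\\ &y&I_m}\alpha_{n-m}\Big)dy .
\end{align*}
The integrands vanish for $x,y$ outside a compact set depending only on an open subgroup fixing $W$. This holds for every $W\in\Ind_N^G\psi$ \cite[(2.6)]{jpss83}. Let $w_m$ be the long Weyl element. After the substitution $h\mapsto w_m{}^th^{-1}$ in the dual integral, the functional equation \cite[Thm 2.7]{jpss83} becomes
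\begin{equation}\label{fe}
\langle W_j,W'\rangle=\Gamma_\pi(\tau,X)\,\langle W^{j'},W'\rangle .
\end{equation}
This is an identity of rational functions. The pairing on the left is a Laurent series in $X$, and the one on the right is a Laurent series in $X^{-1}$.

For $m=n$, take $\Phi\in C_c^\infty(F^n)$ and put $\check\Phi(x)=\int\Phi(w)\psi(-xw)\,dw$ for a row vector $x$. The same theorem gives
\begin{equation}\label{fenn}
\big\langle W(g)\check\Phi({}^te_ng)|\det g|^{1/2},W'\big\rangle=\Gamma_\pi(\tau,X)\,\big\langle W(g)\Phi(g^{-1}e_1)|\det g|^{-1/2},W'\big\rangle .
\end{equation}

Gamma factors are multiplicative in both supercuspidal supports \cite[Thm 3.1]{jpss83}. So for every finite $e$ there is a gamma system $\Gamma^{\un}$ over $e\cZ$ whose value at $\pi$ is $\Gamma_\pi$. We write $\Gamma_\ff=\ff(\Gamma^{\un})$ for continuous $\ff:\cZ\to A$. Let $\omega^{\un}:F^\times\to\cZ^\times$ be the universal central character. We use three properties of $\Gamma^{\un}$.

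\smallskip
(G1) \emph{Denominators.} Let $P_\tau(q^{-s})$ be the product of the polynomials $L(s+\frac12,\rho'\times\rho)^{-1}$, with $\rho'$ and $\rho$ running over the supports of $\pi$ and $\tau$. Then $P_\tau\in\cZ[X]$ has constant term $1$, and
$$\Gamma^{\un}(\tau,X)=\epsilon_\tau(X)\,P_\tau(qX)/P_\tau(X).$$
On each block, $\epsilon_\tau$ is a unit times a power of $X$, and the top coefficient of $P_\tau$ is a unit. The inverse of $L(s,\pi\times\tau)$ divides the product of the inverses of the $L(s,\rho'\times\rho)$, and likewise for the contragredients \cite[Thm 3.1, \S8]{jpss83}. Thus \eqref{fe} gives an identity of formal series, both sides being Laurent polynomials:
\begin{equation}\label{fepoly}
P_\tau(X)\,\langle W_j,W'\rangle=\epsilon_\tau(X)P_\tau(qX)\,\langle W^{j'},W'\rangle .
\end{equation}

(G2) \emph{Stability.} There are elements $z_\chi\in F^\times$, indexed by the characters $\chi$ of $F^\times$, with the following property. If $e$ is finite and $\chi$ is sufficiently ramified, then on $e\cZ$
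$$\Gamma^{\un}(\chi,q^{-s})=\chi(-1)^{n-1}\,\omega^{\un}(z_\chi)\,\gamma(s+\tfrac12,\chi,\psi)^{-n}.$$
This follows from \cite{js} and \cite[Lemme 4.16]{del}, applied to one supercuspidal in each of the finitely many inertial classes involved.

\smallskip
(G3) \emph{Conductors.} For any integer $d$, there are only finitely many blocks on which $\Gamma^{\un}(1,X)$ has order at least $d$ at $X=0$. Indeed, up to a constant depending on $n$ and $\psi$, this order is at most minus the sum of the conductors of the supercuspidal support. Supercuspidals of bounded conductor have vectors fixed by a common compact open subgroup \cite{jpss81}, so they lie in finitely many inertial classes \cite{bd}.

\smallskip
We now normalize the Bessel distribution. For $w\in F^n\setminus\{0\}$, choose $y_w\in G$ with $y_w^{-1}e_1=w$. Normalize the right invariant measure on $N\backslash Q$ by
\begin{equation}\label{measure}
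\int_{N\backslash G}\varphi(y)|\det y|^{-1}dy=\int_{F^n}\int_{N\backslash Q}\varphi(xy_w)\,dx\,dw .
\end{equation}
There is a unique $G$-invariant pairing on $\cW(\pi,\psi)\times\cW(\pi^\vee,\psi^{-1})$ such that $(W,W^\vee)=\int_{N\backslash Q}WW^\vee$ whenever $W$ is a Schwartz vector. To see this, restrict a nonzero invariant pairing to Schwartz vectors. The result is a nonzero $Q$-map $\pi^\vee\to\Ind_N^Q\psi^{-1}$, and such a map is unique up to a scalar.

Define a $G$-map $\beta_\pi:\fW\to\cW(\pi,\psi)$ by $(\beta_\pi f,W^\vee)=\int_{N\backslash G}fW^\vee$. The \emph{Bessel distribution} $B_\pi$ is the Whittaker distribution attached to the nonzero functional $\ell_\pi(f)=(\beta_\pi f)(1)$.

\begin{proposition}\label{kernelformula}
The kernel of $\Gamma_\pi$ is $\psi(-g_{n,1})\,|\det g|^{1/2}B_\pi(g)$.
\end{proposition}

\begin{proof}
Consider pairs $(W,\Phi)$ with $\Phi\in C_c^\infty(F^n\setminus\{0\})$, such that $yW$ is a Schwartz vector whenever $\Phi(y^{-1}e_1)\neq0$. The functions $W(y)\Phi(y^{-1}e_1)$ lie in $\fW$, and we claim they span it. Given $f\in\fW$ and $y_0\in G$, choose $W$ so that $y_0W$ is the Schwartz vector agreeing with $y_0f$ on $Q$. Let $J$ be an open subgroup fixing $f$ and $W$. Then $f=W$ on $Qy_0J$, which is the preimage of a neighborhood of $y_0^{-1}e_1$. A partition of unity proves the claim.

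For such a pair, \eqref{measure} and the invariance of the pairing give
$$\int_{N\backslash G}W(y)\Phi(y^{-1}e_1)|\det y|^{-1}W^\vee(y)\,dy=\int\Phi(w)\,(y_wW,y_wW^\vee)\,dw=(W,W^\vee)\int\Phi .$$
Hence
\begin{equation}\label{reproducing}
\ell_\pi\big(W(y)\Phi(y^{-1}e_1)|\det y|^{-1}\big)=W(1)\int\Phi .
\end{equation}
Now let $f(y)=W(y)\Phi(y^{-1}e_1)|\det y|^{-1/2}$. By \eqref{fenn}, \eqref{kernel} and Lemma \ref{complete}, we have $(\Theta_{\Gamma_\pi}*f)(g)=W(g)\check\Phi({}^te_ng)|\det g|^{1/2}$. Put $g=1$ and apply \eqref{reproducing} to $\Phi(w)\psi(-w_n)$. This gives
$$\ell_{K_{\Gamma_\pi}}(f)=W(1)\int\Phi(w)\psi(-w_n)\,dw=\ell_\pi\big(f(y)\,\psi(-(y^{-1})_{n,1})\,|\det y|^{-1/2}\big),$$
which is the assertion.
\end{proof}

\section{Whittaker Distributions and the Bernstein Center}\label{centersection}

We first identify Whittaker distributions with linear functionals on the center. Statements of this kind go back to \cite{bh,helmwhitt}. We include a proof because we need this particular normalization.

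\begin{lemma}\label{lambda}
For $f\in\fW$, the function $\pi\mapsto\ell_\pi(f)$ is an element $\lambda(f)$ of $\bigoplus_ee\cZ$. The map $\lambda$ induces a $\cZ$-linear isomorphism $\fW_{N,\psi}\cong\bigoplus_ee\cZ$.
\end{lemma}

\begin{proof}
Proposition \ref{kernelformula} expresses $\ell_\pi(f)$ through the kernel of $\Gamma^{\un}$, so it is regular on each block. We have $\ell_\pi(zf)=z(\pi)\ell_\pi(f)$ for $z\in\cZ$, and $f$ has finitely many nonzero block components. Thus $\lambda$ is well defined and $\cZ$-linear. Its image in $e\cZ$ is an ideal with no zeros, so $\lambda$ is surjective.

Suppose $x\in\fW_{N,\psi}$ is killed by $\lambda$. By functoriality, every $\beta_\pi$ kills the Schwartz vectors $\xi\otimes x$. These vectors then vanish by Lemma \ref{complete}, so $x=0$.
\end{proof}

For a character $\chi$ of $F^\times$, let $T_{\chi,d}\in\cZ$ be the coefficient of $X^d$ in $\Gamma^{\un}(\chi,X)$. For $t\in F^\times$ and $u\in F^{n-1}$ put
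$$x(t,u)=\begin{pmatrix}0&t\\ I_{n-1}&u\end{pmatrix}.$$
We write $\int^*du$ for the following stable integral. Pair with a test function in the other variables, and integrate over the lattice $|u_{n-1}|\leq q^k$, $|u_i|\leq q^{k'}$ $(i<n-1)$. Then let $k'\to\infty$, and finally $k\to\infty$. Each limit is required to be eventually constant.

\begin{proposition}\label{baxter}
For every Whittaker distribution $D$,
\begin{equation}\label{baxterformula}
(T_{\chi,d}D)(g)=\int_{v(t)=d}\chi(t)|t|^{1-\frac n2}\int^*D\big(x(t,u)g\big)\,\psi(-u_{n-1})\,du\,d^\times t .
\end{equation}
After pairing with a test function in $g$, the integrand has compact support in $(u_1,\dots,u_{n-2})$ as long as $u_{n-1}$ is bounded.
\end{proposition}

\begin{proof}
Let $n(a)$ be the elementary matrix with entry $a$ in position $(n-1,n)$. Write $u=(u',a)$. Then
$$x(t,u)=\sm{t&&\\ u'&I_{n-2}&\\ &&1}\alpha_1\,n(a).$$
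So the last assertion is the support property recalled before \eqref{fe}.

Let $f\in\fW$ and $W=\beta_\pi f$. Apply \eqref{fe}, with $m=1$ and $j=n-2$, to the vector $\int_{|a|\leq q^k}\psi(-a)\,\alpha_1n(a)W\,da$. The pairing on the right of \eqref{fe} is
$$\int\chi(t)|t|^{\frac n2-1}X^{v(t)}\,W\big(\diag(I_{n-1},t)\big)\int_{|a|\leq q^k}\psi\big(a(t^{-1}-1)\big)\,da\,d^\times t .$$
This equals $W(1)$ once $k$ is large in terms of $\chi$ and an open subgroup fixing $f$. Taking the coefficient of $X^d$, we get
$$\int_{v(t)=d}\chi(t)|t|^{1-\frac n2}\int^*\ell_\pi\big(x(t,u)f\big)\psi(-u_{n-1})\,du\,d^\times t=\ell_\pi(T_{\chi,d}f),$$
and the thresholds for $k$ and $k'$ do not depend on $\pi$. By Lemma \ref{lambda}, the identity already holds in $\fW_{N,\psi}$. We may therefore replace $\ell_\pi$ by $\ell_D$.
\end{proof}

We write $T^{(m)}_{\chi,d}$ for the same element of the center of $G_m$, defined by \eqref{Gammapi} with $m$ in place of $n$. For $m=1$, Tate's formula for the gamma factor gives
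\begin{equation}\label{tate}
(T^{(1)}_{\chi,d}D)(y)=\int_{v(t)=d}\chi(t)|t|^{1/2}\psi(-t)D(ty)\,d^\times t .
\end{equation}
For $m=0$ we set $T^{(0)}_{\chi,0}=1$, and $T^{(0)}_{\chi,d}=0$ for $d\neq0$.

If $D$ has a smooth central character, its restriction to $\Omega$ is equivalent to the Whittaker distribution $D^\flat(h)=D\sm{0&h\\ 1&0}$ on $G_{n-1}$. Since $x(t,u)\sm{0&h\\ 1&0}=\sm{t&0\\ u&h}$, we obtain
\begin{equation}\label{flat}
(T_{\chi,d}D)^\flat(h)=\int_{v(t)=d}\chi(t)|t|^{1-\frac n2}\int^*D\sm{t&0\\ u&h}\psi(-u_{n-1})\,du\,d^\times t .
\end{equation}
Here $D$ is restricted to the parabolic subgroup $\overline P=\{\sm{t&0\\ u&h}\}$ by means of its right equivariance on the open set $\overline PN$.

The integral in \eqref{flat} is a constant term of $\psi(-g_{n,1})D$. The next lemma computes the constant term of a kernel.

\begin{lemma}\label{constantterm}
There is a constant $\kappa>0$ such that, for every gamma system $\Gamma$,
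$$\int^*K_\Gamma\sm{t&0\\ u&h}du=\kappa\,|t|^{\frac{n-1}2}|\det h|^{\frac12}\,K_1(t)\,K_{n-1}(h).$$
\end{lemma}

\begin{proof}
Write $\overline P=\overline UM$ with $M=G_1\times G_{n-1}$. Its modulus character is $\delta_{\overline P}(t,h)=|t|^{1-n}|\det h|$. For $f\in\fW$ and $y\in M$, put
$$f_M(y)=\delta_{\overline P}(y)^{-1/2}\int_{\overline U}f(\bar uy)\,d\bar u .$$
The integrand has compact support, because $N\overline U$ is closed. The map $f\mapsto f_M$ factors $M$-equivariantly through the normalized Jacquet module. The Bernstein center acts on that module through parabolic induction of supercuspidal supports \cite{bd}. Since $\Gamma$ is multiplicative, it follows that $(\Theta_\Gamma*f)_M=\Theta_M*f_M$, where $\Theta_M$ is the product of the distributions attached to $\Gamma$ on $G_1$ and $G_{n-1}$.

Evaluate this at $1$, for $f$ supported in $N\overline P$, and use \eqref{kernel}. We find
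$$\int_{\overline U}K_\Gamma(\bar uy)\,d\bar u=\kappa\,\delta_{\overline P}(y)^{1/2}K_1(t)K_{n-1}(h),\qquad y=\diag(t,h),$$
where $\kappa$ depends only on the choice of measures. After smoothing by $f$, the integrand is $(\Theta_\Gamma*f)(\bar u)$, which has compact support. So the integral may be taken over any sufficiently large lattice. Finally, $\sm{1&0\\ x&I}y=\sm{t&0\\ tx&h}$, and the substitution $u=tx$ contributes $|t|^{n-1}$.
\end{proof}

\section{An Existence Theorem for $GL(n)$}\label{mainsection}

We can now state the main result in families. Together with Proposition \ref{kernelformula}, its case $A=\CC$ gives Theorem \ref{intromain}.

\begin{theorem}\label{existence}
Let $A$ be a nonzero commutative $\CC$-algebra. A gamma system $\Gamma$ over $A$ satisfies \textup{(H)} if and only if there are a continuous $\CC$-algebra homomorphism $\ff:\cZ\to A$ and $c\in A^\times$ such that $\Gamma(\tau,X)=c^m\Gamma_\ff(\tau,X)$ for all irreducible $\tau$ of rank $m\leq n$. The pair $(\ff,c)$ is unique.
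\end{theorem}

For the integral version, suppose $F$ is a finite extension of $\QQ_p$ and $\ell\neq p$ is an odd prime. Let $\Lambda=W(\overline{\mathbb F}_\ell)$, and identify $\CC$ with an algebraic closure of $\Frac\Lambda$. Then $\sqrt q$ and the values of $\psi$ lie in $\Lambda$. Let $\cZ_\Lambda$ be the integral Bernstein center, and let $\fW_\Lambda$ consist of the $\Lambda$-valued functions in $\fW$. As in \cite{moss}, the supercuspidal support of a co-Whittaker $A[G]$-module is the homomorphism $\cZ_\Lambda\to A$ by which the center acts on it.

\begin{corollary}\label{integral}
Let $A$ be a nonzero Noetherian $\ell$-torsion free $\Lambda$-algebra. Let $\Gamma$ be a gamma system over $A\otimes_\Lambda\CC$ satisfying \textup{(H)}, scaled so that $c=1$. Suppose $\Theta_\Gamma*f$ takes values in $A$ for all $f\in\fW_\Lambda$. Then there is a co-Whittaker $A[G]$-module whose supercuspidal support induces a homomorphism $\ff:\cZ\to A\otimes_\Lambda\CC$ with $\Gamma=\Gamma_\ff$. This supercuspidal support is unique.
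\end{corollary}

\begin{proof}
Take $\ff$ from Theorem \ref{existence}, factoring through $e\cZ$ with $e$ finite. By Proposition \ref{kernelformula} and the hypothesis, $\ff\circ\lambda$ maps $\fW_\Lambda$ into $A$.

Choose a $\Lambda$-valued $\xi\in\cInd_N^Q\psi$ with $\xi(1)=1$. Let $J$ be a principal congruence subgroup fixing the Schwartz vector $\xi\otimes\lambda^{-1}(e)$. Define $f_0\in\fW_\Lambda$, supported on $QJ$, by $f_0(yj)=\xi(y)|\det y|^{-1}$. By \eqref{reproducing}, $e\lambda(f_0)$ is the volume of $Je_1$, which is a unit of $\Lambda$. For $z\in\cZ_\Lambda$ we have $zf_0\in\fW_\Lambda$, and therefore $\ff(z)\in A$.

The module $\fW_\Lambda\otimes_{\cZ_\Lambda,\ff}A$ is co-Whittaker by \cite[Thm 6.3]{helmwhitt}. Each block of $\cZ_\Lambda$ becomes a finite product of blocks of $\cZ$ after tensoring with $\CC$ \cite{helmbern}. So the supercuspidal support of this module induces $\ff$. It is unique because $A\to A\otimes_\Lambda\CC$ is injective.
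\end{proof}

\subsection{Proof of the existence theorem}

The proof uses two vanishing theorems, which are established in \S\ref{proof1} and \S\ref{proof2}.

\begin{theorem}\label{vanishing1}
Let $\chi$ be a character of $F^\times$. Let $D_d$, for $d\in\ZZ$, be Whittaker distributions which vanish on $\Omega$ and have the same smooth central character. If $T_{\chi,d}D_{d+1}=T_{\chi,d+1}D_d$ on $\Omega$ for all $d$, then every $D_d$ is zero.
\end{theorem}

For the second theorem, let $e$ be finite and put $R=e\cZ$. Let $\overline R$ be a quotient of $R\otimes A$ into which $A$ injects. We call an element of $R$ \emph{scalar} if its image in $\overline R$ lies in $A$. For the trivial group $G_0$ we put $\Gamma^{\un}=\Gamma=1$.

\begin{theorem}\label{vanishing2}
Let $0\leq i\leq n/2$. Suppose that the values of $\omega^{\un}$ are scalar. Suppose also that, for each supercuspidal $\rho$ of rank at most $i$, the image of $\Gamma^{\un}(\rho,X)$ in $\overline R((X))$ is a unit of $A((X))$. If an $A$-linear map $\mu:\overline R\to A$ kills the coefficients of $\Gamma^{\un}(\tau,X)$ for all irreducible $\tau$ of rank $0\leq m\leq n-1-i$, then $\mu=0$.
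\end{theorem}

We now prove Theorem \ref{existence}. By Proposition \ref{kernelformula}, the system $c^m\Gamma_\ff$ has kernel $c^n\psi(-g_{n,1})|\det g|^{1/2}B_\ff$, where $\ell_{B_\ff}=\ff\circ\lambda$. The distribution $B_\ff$ has central character $\ff\circ\omega^{\un}$, so (H) holds. By Lemma \ref{lambda}, the kernel determines $c^n\ff$, and hence $\ff$. Then $c=\Gamma(1,X)/\Gamma_\ff(1,X)$ is determined as well.

Conversely, suppose $\Gamma$ satisfies (H). Then
$$B(g)=\psi(g_{n,1})\,|\det g|^{-1/2}K_\Gamma(g)$$
is a Whittaker distribution with a smooth central character $\omega:F^\times\to A^\times$.

\smallskip
\emph{Step 1: the constant $c$.} Substitute Lemma \ref{constantterm} into \eqref{flat}. The powers of $|t|$ and $|\det h|$ cancel, and we get
\begin{equation}\label{open}
(T_{\chi,d}B)^\flat=\Gamma_d(\chi)\cdot\kappa K_{n-1}.
\end{equation}
Fix a test function $\eta$ on $G_{n-1}$. On distributions with central character $\omega$, the functional $D\mapsto D^\flat(\eta)$ is given by a single element of $\fW$, which involves finitely many blocks. So (G2) and \eqref{open} give, for all sufficiently ramified $\chi$,
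\begin{equation}\label{stable}
s_\chi(X)\,B^\flat(\eta)=\Gamma(\chi,X)\,\kappa K_{n-1}(\eta).
\end{equation}
Here $s_\chi(q^{-s})=\chi(-1)^{n-1}\omega(z_\chi)\gamma(s+\frac12,\chi,\psi)^{-n}$ is a unit of $A((X))$.

The values of $K_{n-1}$ generate the unit ideal of $A$. Otherwise, by \eqref{kernel}, the units $\Gamma(\tau,X)$ of rank $n-1$ would vanish modulo a maximal ideal. Choose an $A$-valued test function $\eta_0$ with $\kappa K_{n-1}(\eta_0)=1$, and put $c=B^\flat(\eta_0)$. By \eqref{stable}, $\Gamma(\chi,X)=c\,s_\chi(X)$ for sufficiently ramified $\chi$. Thus $c$ is a unit. Applying \eqref{stable} again gives $B^\flat=c\,\kappa K_{n-1}$.

Replace $\Gamma(\tau,X)$ by $c^{-m}\Gamma(\tau,X)$ in rank $m$. This multiplies $B$ by $c^{-n}$ and $K_{n-1}$ by $c^{1-n}$. We may therefore assume $B^\flat=\kappa K_{n-1}$.

\smallskip
\emph{Step 2: twists of rank one.} Fix $\chi$, and put $D_d=(T_{\chi,d}-\Gamma_d(\chi))B$. By \eqref{open}, each $D_d$ vanishes on $\Omega$. Since $\cZ$ is commutative,
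$$(T_{\chi,d}-\Gamma_d(\chi))D_{d+1}=(T_{\chi,d+1}-\Gamma_{d+1}(\chi))D_d .$$
On $\Omega$ this is the hypothesis of Theorem \ref{vanishing1}. Hence, on all of $G$,
\begin{equation}\label{eigen}
T_{\chi,d}B=\Gamma_d(\chi)B .
\end{equation}

\smallskip
\emph{Step 3: finitely many blocks.} By (G1) and (G3), on all but finitely many blocks there is a $d$ such that $T_{1,d}$ is a unit and $\Gamma_d(1)=0$. By \eqref{eigen}, the component of $B$ in such a block is zero. So $B=eB$ for some finite $e$. Put $R=e\cZ$. Lemma \ref{lambda} gives a linear map $\nu:R\to A$ with $\ell_B=\nu\circ e\lambda$. Extend $\nu$ to $R\otimes A$ by $A$-linearity, and put
$$I=\{z\in R\otimes A:\nu(zR)=0\},\qquad\overline R=(R\otimes A)/I .$$
The central character of $B$ and \eqref{eigen} show that $\omega^{\un}=\omega$ and $\Gamma^{\un}(\chi,X)=\Gamma(\chi,X)$ over $\overline R$.

By Proposition \ref{kernelformula}, $K_\Gamma$ is the image under $\nu$ of the kernel of $\Gamma^{\un}$. So \eqref{kernel} gives
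\begin{equation}\label{moments}
\nu\big(\Gamma^{\un}(\tau,X)\big)=\Gamma(\tau,X)
\end{equation}
for $\tau$ of rank $n$. If $\tau$ has rank $m<n$, add $n-m$ trivial characters to its support and cancel the unit $\Gamma(1,X)^{n-m}$. This proves \eqref{moments} for $0\leq m\leq n$. In particular $\nu(1)=1$, so $A$ injects into $\overline R$.

\smallskip
\emph{Step 4: $\nu$ is multiplicative.} We claim that $\Gamma^{\un}(\rho,X)=\Gamma(\rho,X)$ over $\overline R$ for all supercuspidal $\rho$ of rank at most $\lfloor n/2\rfloor$. Suppose this is known up to rank $i<\lfloor n/2\rfloor$. Let $\rho$ have rank $i+1$, and let $\tau$ have rank at most $n-1-i$. Applying \eqref{moments} to the union of the support of $\tau$ and an unramified twist of $\rho$ gives
$$\nu\big(\Gamma^{\un}(\rho,aX)\,\Gamma^{\un}(\tau,X)\big)=\Gamma(\rho,aX)\,\nu\big(\Gamma^{\un}(\tau,X)\big)\qquad(a\in\CC^\times).$$
Each coefficient of this identity is a Laurent polynomial in $a$, so we may compare coefficients of $a^d$. We find that the functional
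$$\mu(z)=\nu\big((\Gamma^{\un}_d(\rho)-\Gamma_d(\rho))z\big)$$
kills $\Gamma^{\un}(\tau,X)$. By Theorem \ref{vanishing2}, $\mu=0$. This means $\Gamma^{\un}_d(\rho)-\Gamma_d(\rho)\in I$, which proves the claim.

Finally, let $z_0\in R$ and put $\mu(z)=\nu\big((z_0-\nu(z_0))z\big)$. Then $\mu(1)=0$, so $\mu$ kills all scalars. Since $n-1-\lfloor n/2\rfloor\leq\lfloor n/2\rfloor$, the claim shows that Theorem \ref{vanishing2} applies with $i=\lfloor n/2\rfloor$. Hence $\mu=0$.

Thus $\nu$ defines a continuous homomorphism $\ff:\cZ\to A$, and \eqref{moments} says that $\Gamma=\Gamma_\ff$. This proves Theorem \ref{existence}.

\subsection{Proof of the first vanishing theorem}\label{proof1}

We prove Theorem \ref{vanishing1} by showing that $T_{\chi,d}$ acts on the stratum $Y_m\setminus Y_{m-1}$ through the corresponding operators for $G_m$.

Let $0\leq m\leq n-2$, and let $D$ be a Whittaker distribution supported on $Y_m$ with smooth central character $\omega$. By homogeneity, the generalized function of Lemma \ref{strata} has the form $\omega'(z)\Delta_D(z^{-1}y)$. Here $\omega'$ is $\omega$ times a fixed power of $|\cdot|$, and $\Delta_D$ is a Whittaker distribution on $G_m$. Write $Y'_m$, $\delta'_m$, $\Psi'_m$ for the objects of Lemma \ref{strata} on $G_{n-1}$, and $(y,z)$ for the associated coordinates of $h\in G_{n-1}$.

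\begin{lemma}\label{descent}
There is a locally constant function $\theta:F^\times\to A^\times$, independent of $d$ and $D$, such that on $G_{n-1}\setminus Y'_{m-1}$
$$(T_{\chi,d}D)^\flat(h)=\delta'_m(h)\,\Psi'_m(h)\,q^{d(n-m)/2}\,\theta(z)\,\big(T^{(m)}_{\chi,d-v(z)}\Delta_D\big)(z^{-1}y).$$
\end{lemma}

\begin{proof}
If $h\notin Y'_{m-1}$, then $g=\sm{t&0\\ u&h}$ lies outside $Y_{m-1}$. We may therefore substitute the formula of Lemma \ref{strata} into \eqref{flat}.

Suppose first that $m\geq1$. The first column of $g_3$ is $(u_m,\dots,u_{n-1})$, and deleting the first row and column of $g_3$ leaves $h_3$. Hence
$$\delta_m(g)=\delta(u_m-z)\prod_{j>m}\delta(u_j)\cdot\delta'_m(h).$$
In particular $u_{n-1}=0$ on the support.

Decompose $h$ as in the proof of Lemma \ref{strata}. Its two unipotent factors, placed in the lower right corner of $G$, lie in $N$. The left one fixes $u$, because $u_j=0$ for $j>m$. Together they contribute $\Psi'_m(h)$. It remains to treat $h=\sm{0&y\\ zI&0}$.

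Let $y_1,\dots,y_m$ be the rows of $y$. For this $h$ we have $g_3=zI_{n-m}$. The only nonzero column of $g_1$ is the first, which is $(t,u_1,\dots,u_{m-1})$. The rows of $g_2$ are $0,y_1,\dots,y_{m-1}$. The only nonzero row of $g_4$ is the first, which is $y_m$. Put $t'=-t/z$ and $u'_j=-u_j/z$ for $j<m$. Then
$$g_2-g_1g_3^{-1}g_4=\begin{pmatrix}0&t'\\ I_{m-1}&u'\end{pmatrix}y,\qquad
\Psi_m(g)=\begin{cases}\psi(-u'_{m-1})&m\geq2,\\ \psi(-t')&m=1.\end{cases}$$
These are the ingredients of \eqref{baxterformula} for $G_m$, or of \eqref{tate} if $m=1$. Moreover, for $v(t)=d$,
$$\chi(t)|t|^{1-\frac n2}\,du_1\cdots du_{m-1}=q^{d(n-m)/2}\,\chi(-z)|z|^{m/2}\cdot\chi(t')|t'|^{1-\frac m2}\,du' .$$
Since $u_{n-1}=0$, the support assertion in Proposition \ref{baxter} allows us to exhaust $F^{m-1}$ by any family of lattices. We use the family defining $\int^*$ for $G_m$. This gives the formula, with $\theta(z)=\chi(-z)|z|^{m/2}\omega'(z)$.

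If $m=0$, then $\delta_0(g)=\delta(t-z)\prod_j\delta(u_j)\cdot\delta'_0(h)$ and $\Psi_0(g)=\Psi'_0(h)$. The formula follows with $\theta=\chi\omega'$.
\end{proof}

Now let $D_d$ be as in Theorem \ref{vanishing1}. All of them are supported on $Y_{n-2}$. Suppose they are all supported on $Y_m$, with $m\geq0$. Since $v(z)$ is arbitrary, Lemma \ref{descent} turns the hypothesis into
$$T^{(m)}_{\chi,j}\,\Delta_{D_{d+1}}=q^{(n-m)/2}\,T^{(m)}_{\chi,j+1}\,\Delta_{D_d}\qquad\text{for all }j,d\in\ZZ .$$
Fix a block of $G_m$. By (G1) there is a $j$ such that, on this block, $T^{(m)}_{\chi,j}$ is zero and $T^{(m)}_{\chi,j+1}$ is a unit. So $\Delta_{D_d}$ vanishes on the block. The block was arbitrary, so $\Delta_{D_d}=0$, and every $D_d$ is supported on $Y_{m-1}$. Since $Y_{-1}$ is empty, Theorem \ref{vanishing1} follows by descending induction on $m$.

\subsection{Proof of the second vanishing theorem}\label{proof2}

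We keep the hypotheses of Theorem \ref{vanishing2}. The two sides of \eqref{fe} are expanded in opposite directions, and $\mu$ is not $R$-linear. So we cannot apply $\mu$ to \eqref{fe} directly. The following lemma lets us use \eqref{fepoly} instead.

\begin{lemma}\label{denominators}
If $\tau$ has rank at most $i$, the coefficients of $P_\tau$ and $\epsilon_\tau$ are scalar.
\end{lemma}

\begin{proof}
Write $XP'_\tau/P_\tau=\sum_{k\geq1}p_kX^k$. By (G1), the logarithmic derivative $X\frac{d}{dX}\log\Gamma^{\un}(\tau,X)$ is a constant plus $\sum_{k\geq1}(q^k-1)p_kX^k$. Its image lies in $A((X))$, so each $p_k$ is scalar. By Newton's identities, the coefficients of $P_\tau$ are scalar. The same then holds for $\epsilon_\tau=\Gamma^{\un}(\tau,X)P_\tau(X)/P_\tau(qX)$.
\end{proof}

For a complex valued $\xi\in\cInd_N^Q\psi$, define an $R$-valued Whittaker function by
$$W_\xi(g)=\lambda\big(g(\xi\otimes\lambda^{-1}(e))\big).$$
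It restricts to $\xi$ on $Q$, and its value at each $\pi$ lies in $\cW(\pi,\psi)$. Since $R$ is reduced, \eqref{fepoly} holds over $R$ for $W_\xi$ and its translates.

The $G$-translates of the vectors $\xi\otimes\lambda^{-1}(e)$ span a subrepresentation of $\fW$, which is automatically stable under $\cZ$. So the values of the $W_\xi$ span an ideal of $R$, and this ideal contains $1$. By \eqref{cosets} and the hypothesis on $\omega^{\un}$, it therefore suffices to prove, for $0\leq m\leq n-1$,
\begin{equation}\tag{$V_m$}
\mu W_\xi(\alpha_m)=0\quad\text{for all }\xi .
\end{equation}
Note that $(V_m)$ implies that every $\mu W_\xi$ vanishes on $NZ\alpha_mQ$.

The statement $(V_0)$ follows from $\mu(1)=0$. Suppose $1\leq m\leq n-1-i$, and apply \eqref{fe} in rank $m$, with $j=0$, to $W=\alpha_mW_\xi$. The function $W^{j'}$ involves only the values of $W_\xi$ on $Q$. So $\langle W^{j'},W'\rangle$ lies in $\CC[X,X^{-1}]$, and \eqref{fe} holds in $R((X))$. Applying $\mu$ gives $\langle\mu W_0,W'\rangle=0$ for all $\tau$ and $W'$. By Lemma \ref{complete}, $\mu W_0=0$. Evaluating at $h=1$ gives $(V_m)$.

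Now let $m\geq n-i$, and assume $(V_{m'})$ for all $m'<m$. Put $b=n-m$, so that $b\leq i$ and $b\leq m$. Apply \eqref{fepoly} in rank $b$ to $W=W_\xi$, with $j=m-b$ and $j'=b-1$. The matrices occurring in $W_j$ have their first column in the span of $e_1,\dots,e_m$. Hence $\mu W_j=0$ by the inductive hypothesis. Lemma \ref{denominators} then gives
$$\epsilon_\tau(X)P_\tau(qX)\,\langle\mu W^{b-1},W'\rangle=0\qquad\text{in }A((X^{-1})).$$
By (G1), $\epsilon_\tau(X)P_\tau(qX)$ is a unit of $\overline R((X^{-1}))$, and this ring contains $A((X^{-1}))$. So $\langle\mu W^{b-1},W'\rangle=0$, and Lemma \ref{complete} gives
\begin{equation}\label{radon}
\mu W^{b-1}(1)=0 .
\end{equation}

It remains to remove the unipotent integration from \eqref{radon}. This is the argument of \cite[\S4]{jliu}, which we arrange in terms of Young diagrams.

Let $\cV$ be the space of functions $g\mapsto\mu W_\xi(g\alpha_m)$. It is stable under right translation by matrices fixing $e_{m+1}$. For $y=(y_{r,s})$ with $1\leq r\leq b$ and $1\leq s\leq b-1$, let $\bar n(y)$ be the lower unipotent matrix with entry $y_{r,s}$ in row $m+r$ and column $m+1-s$. We set $y_{r,s}=0$ outside this range. A \emph{diagram} is a subset $S$ of the $b\times(b-1)$ rectangle of indices which is stable under decreasing either index. For $H\in\cV$ put
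$$\cI_S(H)=\int_{F^S}H(\bar n(y))\,dy .$$
The integrand has compact support. By \eqref{radon}, $\cI_S$ vanishes on $\cV$ when $S$ is the whole rectangle. The statement $(V_m)$ says that $\cI_\emptyset$ vanishes on $\cV$.

\begin{lemma}\label{delete}
Suppose $\cI_S$ vanishes on $\cV$. Let $(r,s)\notin S$, with $2\leq r\leq b$ and $1\leq s\leq b$. Suppose exactly one of $(r-1,s)$ and $(r,s-1)$ lies in $S$, and that deleting it leaves a diagram $S'$. Then $\cI_{S'}$ vanishes on $\cV$.
\end{lemma}

\begin{proof}
Let $E$ be the $m\times b$ matrix whose only nonzero entry is $t$, in position $(m+1-s,r)$. This position exists because $s\leq b\leq m$. Since $r\geq2$, the matrix $\sm{I&E\\ 0&I}$ fixes $e_{m+1}$, so it preserves $\cV$.

View $y\in F^S$ as the lower left $b\times m$ block of $\bar n(y)$. As $S$ is a diagram not containing $(r,s)$, the entry $y_{r',s}$ vanishes for $r'\geq r$, and $y_{r,s'}$ vanishes for $s'\geq s$. Hence $yE$ and $Ey$ are strictly upper triangular, and $EyE=0$. It follows that
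$$\begin{pmatrix}I&0\\ y&I\end{pmatrix}\begin{pmatrix}I&E\\ 0&I\end{pmatrix}=\begin{pmatrix}I-Ey&E\\ 0&I+yE\end{pmatrix}\begin{pmatrix}I&0\\ y'&I\end{pmatrix},\qquad y'=y-yEy .$$
The first factor on the right lies in $N$, and $\psi$ takes the value $\psi\big(t(y_{r-1,s}-y_{r,s-1})\big)$ on it.

In coordinates, $y'_{r',s'}=y_{r',s'}-t\,y_{r',s}\,y_{r,s'}$. The map $y\mapsto y'$ preserves $F^S$ and its measure, and it fixes the entries with $r'=r$ or $s'=s$. Therefore
$$\int_{F^S}\psi\big(t(y_{r-1,s}-y_{r,s-1})\big)H(\bar n(y))\,dy=0\qquad\text{for all }t\in F,\ H\in\cV .$$
Exactly one of the two variables in the character is integrated, and the other is zero. Fourier inversion in $t$ gives $\cI_{S'}(H)=0$.
\end{proof}

We empty the rectangle in two stages. First, for $s=b-1,b-2,\dots,1$ in turn, delete
$$(b,s),\ (b-1,s),\ \dots,\ (b-s+1,s).$$
To delete $(r,s)$ we apply Lemma \ref{delete} at $(r,s+1)$. This is allowed because neither $(r,s+1)$ nor $(r-1,s+1)$ is present at that moment. What remains is the staircase $r+s\leq b$.

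Next, for $k=b,b-1,\dots,2$ in turn, delete
$$(k-1,1),\ (k-2,2),\ \dots,\ (1,k-1).$$
To delete $(r,s)$ we apply Lemma \ref{delete} at $(r+1,s)$. This is allowed because neither $(r+1,s)$ nor $(r+1,s-1)$ is present at that moment.

Every intermediate set is a diagram, and the last one is empty. This proves $(V_m)$ and completes the proof of Theorem \ref{vanishing2}.

\end{document}
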